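\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{A Short Proof of the Entropic Sum-Product Phenomenon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a discrete real-valued random variable whose Shannon entropy $H(X)$ is finite, and let $X'$ be an independent copy.
We give a short, elementary proof that
\[
  \max\{H(X+X'),\,H(XX')\} \ge \frac65H(X)-\frac35\log(1+H(X))-4 .
\]
This contains a recent theorem of Li, who answered a question of Goh by obtaining the coefficient $\frac87$.
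Li's proof combines a point-plane incidence theorem with a multiplicative energy bound.
Ours adapts Solymosi's argument on neighboring elements of a set, and assumes only textbook properties of entropy.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
For a finite set $A\subset\R$, write $A+A$ and $A\cdot A$ for its sets of pairwise sums and pairwise products.
The sum-product phenomenon, discovered for integers by Erd\H{o}s and Szemer\'edi \cite{ES}, is that one of these two sets is always much larger than $A$:
\[ \max\{|A+A|,\,|A\cdot A|\}\ge|A|^{1+\varepsilon-o(1)} \]
for an absolute $\varepsilon>0$.
Elekes \cite{Elekes} reached $\varepsilon=\frac14$ in 1997 by means of the Szemer\'edi--Trotter theorem.
For finite sets $A,B,C$ of nonzero reals, his argument gives
\begin{equation}\label{eq:elekes-sets}
  |A+B|^2\,|A\cdot C|^2\ge c\,|A|^3\,|B|\,|C|
\end{equation}
with an absolute $c>0$.
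In 2005, Solymosi \cite{SolymosiComplex} gave a proof of $\varepsilon=\frac14$ that replaces incidence theory by pairing each element of $A$ with its nearest neighbor.
He later reached $\varepsilon=\frac13$ by a different method \cite{SolymosiEnergy}, based on multiplicative energy.

All logarithms below are to base 2, and $H(X)$ is the Shannon entropy of a discrete random variable $X$.
Many sumset inequalities have counterparts in which independent random variables take the place of sets and entropy takes the place of log-cardinality; see Ruzsa \cite{Ruzsa} and Tao \cite{Tao}.
Goh proposed such a counterpart for sums and products.

\begin{conjecture}[{\cite[Conjecture 18]{Goh}}]\label{conj:goh}
For some $\delta>0$, all i.i.d.\ discrete real-valued $X,X'$ of finite entropy satisfy
\[ \max\{H(X+X'),\,H(XX')\}\ge(1+\delta-o(1))H(X)\qquad\text{as }H(X)\to\infty. \]
\end{conjecture}

Li, Gavalakis, and Kontoyiannis \cite[Example 3]{LGK} used a law with a large atom at zero to show that $\delta\le\frac13$ is necessary.
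Gavalakis, Goh, and Kontoyiannis \cite{GGK} obtained lower bounds that involve the min-entropy of $X$ as well as $H(X)$.
The conjecture was then settled by Li \cite{Li}, with $\delta=\frac17$.

\begin{theorem}[{\cite[Theorem 1.5]{Li}}]\label{thm:li}
If $X,X'$ are i.i.d.\ discrete real-valued random variables with $6\le H(X)<\infty$, then
\[ \max\{H(X+X'),\,H(XX')\}\ge\frac87H(X)-18\log H(X)-65-\frac12\log C_R, \]
where $C_R\ge1$ is an absolute constant coming from a point-plane incidence theorem.
\end{theorem}

The purpose of this paper is to give a much simpler proof of Theorem~\ref{thm:li}.
The argument also raises $\delta$ to $\frac15$ and makes every constant explicit.

\begin{theorem}[Entropic sum-product phenomenon]\label{thm:main}
If $X,X'$ are i.i.d.\ discrete real-valued random variables with $H(X)<\infty$, then
\begin{equation}\label{eq:main-linear}
  3H(X+X')+2H(XX')\ge6H(X)-3\log(1+H(X))-19 .
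\end{equation}
Consequently,
\begin{equation}\label{eq:main-max}
  \max\{H(X+X'),\,H(XX')\}\ge\frac65H(X)-\frac35\log(1+H(X))-4 .
\end{equation}
\end{theorem}

For $H(X)\ge1$ the right-hand side of \eqref{eq:main-max} is at least $\frac65H(X)-\frac35\log H(X)-5$, so Theorem~\ref{thm:li} follows, constants included.

The main step is an entropic form of \eqref{eq:elekes-sets}.
As in \cite{Li}, a random variable is \emph{zero-free} if it is almost surely nonzero.

\begin{theorem}[Entropic Elekes inequality]\label{thm:elekes}
Let $X,Y,Z$ be independent discrete real-valued random variables of finite entropy, with $X$ and $Z$ zero-free. Then
\[
  2H(X+Y)+2H(XZ)\ge3H(X)+H(Y)+H(Z)-3\log(1+H(X))-13 .
\]
\end{theorem}

In particular, zero-free laws satisfy Conjecture~\ref{conj:goh} with $\delta=\frac14$.

\subsection{Proof summary and section overview}
The proof in \cite{Li}, the only earlier one we know of, rests on two separate lower bounds for $H(XX')$.
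One comes from Rudnev's point-plane incidence theorem \cite{Rudnev}.
The other comes from the energy bound of \cite{SolymosiEnergy}, applied after a two-stage decomposition of the law of $X$.
The two bounds are balanced against the mass at zero, and a truncation then handles infinite supports.
None of these steps is needed here.

Suppose first that $X$ is uniform on $n\ge2$ points, and let $X^*$ be the point that follows $X$ in cyclic order.
The quadruple
\[ (X+Y,\ X^*+Y,\ XZ,\ X^*Z) \]
determines $(X,Y,Z)$, so its entropy is $\log n+H(Y)+H(Z)$.
On the other hand, if we cut the line at the $n$-quantiles of $X+Y$, then the first two coordinates land on average at most two intervals apart.
They therefore share at least $\log n-O(1)$ bits of information, and the same goes for the last two coordinates.
Comparing these facts proves Theorem~\ref{thm:elekes} for uniform $X$.
Since $Y$ and $Z$ are arbitrary, the general case follows by writing $X$ alone as a mixture of uniform laws and averaging.

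Several ingredients come from earlier work.
The quadruple is the one counted by Solymosi in \cite{SolymosiComplex}.
Cutting a sumset into intervals to capture translates of consecutive elements is a device of Solymosi \cite{SolymosiDiff}; see also Ruzsa, Shakan, Solymosi, and Szemer\'edi \cite{RSSS}.
Mixtures of uniform laws were brought to this problem in \cite{GGK}, and it was Li \cite{Li} who saw that they need only cost $O(\log H(X))$ bits.
Our treatment of the atom at zero follows the computations in \cite[Sections 7 and 8]{Li}.
What we add is the mutual information estimate of Lemma~\ref{lem:neighbors}, which lets the neighbor argument work with entropies in place of cardinalities.

Section~\ref{sec:prelim} lists the entropy facts we use and proves the uniformization lemma.
Section~\ref{sec:elekes} proves Theorem~\ref{thm:elekes}, and Section~\ref{sec:main} deduces Theorem~\ref{thm:main}.
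Section~\ref{sec:open} describes what remains open.

\section{Preliminaries}\label{sec:prelim}
\subsection{Entropy}
Every random variable in this paper is discrete, with finite or countably infinite support.
The following facts about random variables $W,T$ of finite entropy are the only results we use without proof; see \cite{CT}.
\begin{enumerate}
\item[(E1)] \emph{(Conditioning.)} $H(W)\ge H(W\mid T)=\sum_t\P(T=t)H(W\mid T=t)$. This holds even if $H(T)=\infty$. In particular, $H(W+T)\ge H(W)$ when $W,T$ are independent and real-valued.
\item[(E2)] \emph{(Chain rule.)} The mutual information $I(W;T)=H(W)-H(W\mid T)$ equals $H(W)+H(T)-H(W,T)$. It is nonnegative, and is zero when $W,T$ are independent.
\item[(E3)] \emph{(Data processing.)} $H(f(W))\le H(W)$ and $I(f(W);g(T))\le I(W;T)$ for any functions $f,g$.
\item[(E4)] \emph{(Gibbs' inequality.)} If $\nu>0$ on $\supp W$ and $\sum_{w\in\supp W}\nu(w)\le1$, then $H(W)\le\E[-\log\nu(W)]$.
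\end{enumerate}

\subsection{A uniformization lemma}
We slice the mass function horizontally, as in the usual layer-cake decomposition.
The resulting lemma plays the role of \cite[Lemma 2.7]{Li}.
The estimate on the rank $R$ in its proof is a variant of the bound of Alon and Orlitsky \cite{AO} for one-to-one codes.

\begin{lemma}\label{lem:unif}
Let $H=H(X)<\infty$. Then $X$ can be coupled with a positive integer random variable $N$ so that, given $N=n$, it is uniform on an $n$-element subset of $\supp X$, and
\[ \E[\log N]\ge H-\log(1+H)-1 . \]
\end{lemma}

\begin{proof}
If $H=0$, take $N=1$.
Otherwise list the support as $x_1,x_2,\dots$ with masses $p_1\ge p_2\ge\cdots$, padding the masses with zeros if the support is finite.
Define $(R,N)$ by
\[ \P(R=i,\,N=n)=p_n-p_{n+1}\qquad\text{for }1\le i\le n . \]
Summing over $n\ge i$ gives $\P(R=i)=p_i$, so we may take $X=x_R$.
Given $N=n$, the variable $X$ is then uniform on $\{x_1,\dots,x_n\}$.

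Since $ip_i\le1$, we have $\E[\log R]\le H$.
Also $\sum_{i\ge1}i^{-1-1/H}\le1+\int_1^\infty t^{-1-1/H}\,dt=1+H$.
Hence (E4) with $\nu(i)=i^{-1-1/H}/(1+H)$ gives
\[
  H=H(R)\le\log(1+H)+\Bigl(1+\frac1H\Bigr)\E[\log R]\le\log(1+H)+\E[\log R]+1 .
\]
The lemma follows because $R\le N$.
\end{proof}

\section{An entropic Elekes inequality}\label{sec:elekes}
\subsection{Bounding the entropy of neighbors}
When $X$ is uniform on a set $\{a_1<\dots<a_n\}\subset\R$, we define its \emph{successor} $X^*$ to be $a_{i+1}$ on the event $X=a_i$, where $a_{n+1}=a_1$.
Thus $X^*$ is a function of $X$ and has the same law as $X$.

\begin{lemma}\label{lem:neighbors}
Let $X$ be uniform on $\{a_1<\dots<a_n\}$, and let $Y$ be real-valued, of finite entropy, and independent of $X$.
Let $f\colon\R^2\to\R$ be such that $f(\cdot,y)$ is strictly monotone for each $y\in\supp Y$, in a direction that may depend on $y$.
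Then $W=f(X,Y)$ and $W^*=f(X^*,Y)$ satisfy
\[ H(W,W^*)\le2H(W)-\log n+5 . \]
\end{lemma}

\begin{proof}
As $W$ and $W^*$ have the same law, by (E2) it suffices to show that $I(W;W^*)\ge\log n-5$.
Define the nondecreasing function $Q\colon\R\to\{0,1,\dots,n\}$ by
\[ Q(t)=\lceil n\,\P(W\le t)\rceil, \]
and put $K=Q(W)$ and $K^*=Q(W^*)$.

We first show that $K$ is spread out.
Given $Y$, the variable $W$ is uniform on $n$ values, so $\P(W=s)\le\frac1n$ for every $s$.
If $s\le t$ and $Q(s)=Q(t)$, it follows that
\[ \P(s\le W\le t)=\P(W=s)+\bigl(\P(W\le t)-\P(W\le s)\bigr)\le\frac2n . \]
So every finite subset of a level set of $Q$ has mass at most $\frac2n$ under the law of $W$.
Since $W$ is discrete, $\P(K=k)\le\frac2n$ for all $k$, whence
\begin{equation}\label{eq:spread}
  H(K^*)=H(K)\ge\log n-1 .
\end{equation}

Next we show that $K^*$ is close to $K$.
For fixed $y\in\supp Y$, the numbers $k_i=Q(f(a_i,y))$ with $1\le i\le n$ form a monotone sequence in $[0,n]$, so
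\[
  \E\bigl[|K^*-K|\bigm|Y=y\bigr]=\frac1n\Bigl(\sum_{i=1}^{n-1}|k_{i+1}-k_i|+|k_1-k_n|\Bigr)=\frac{2|k_n-k_1|}{n}\le2 .
\]
Applying (E4) with the probability measure $\nu(d)=\frac13\,2^{-|d|}$ on $\Z$, we get
\begin{equation}\label{eq:close}
  H(K^*-K)\le\log3+\E|K^*-K|<4 .
\end{equation}
By (E3), (E1), \eqref{eq:spread} and \eqref{eq:close},
\[ I(W;W^*)\ge I(K;K^*)=H(K^*)-H(K^*-K\mid K)\ge\log n-5 . \qedhere \]
\end{proof}

\subsection{Assembling the inequality}
\begin{proof}[Proof of Theorem~\ref{thm:elekes}]
Suppose first that $X$ is uniform on $n$ nonzero reals, and let
\[ S=X+Y,\qquad S^*=X^*+Y,\qquad P=XZ,\qquad P^*=X^*Z . \]
These four variables determine $(X,Y,Z)$.
This is clear if $n=1$, as $X$ is then a nonzero constant.
If $n\ge2$, then $X^*\ne X$ and $Z\ne0$, so
\[ Z=\frac{P^*-P}{S^*-S},\qquad X=\frac PZ,\qquad Y=S-X . \]
The maps $x\mapsto x+y$ and, for $z\ne0$, $x\mapsto xz$ are strictly monotone, so Lemma~\ref{lem:neighbors} applies to both $(S,S^*)$ and $(P,P^*)$.
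Together with (E2) and (E3), it gives
\begin{align*}
  \log n+H(Y)+H(Z)=H(X,Y,Z)&\le H(S,S^*)+H(P,P^*)\\
  &\le2H(S)+2H(P)-2\log n+10,
\end{align*}
that is,
\begin{equation}\label{eq:uniform}
  2H(X+Y)+2H(XZ)\ge3\log n+H(Y)+H(Z)-10 .
\end{equation}

For general zero-free $X$, take $N$ from Lemma~\ref{lem:unif}, with $(X,N)$ independent of $(Y,Z)$.
Conditioning on $N=n$ makes $X$ uniform on $n$ nonzero reals, keeps $X,Y,Z$ independent, and leaves the laws of $Y$ and $Z$ unchanged.
So (E1) and \eqref{eq:uniform} give
\begin{align*}
  2H(X+Y)+2H(XZ)&\ge2H(X+Y\mid N)+2H(XZ\mid N)\\
  &\ge3\,\E[\log N]+H(Y)+H(Z)-10,
\end{align*}
and it remains to insert $\E[\log N]\ge H(X)-\log(1+H(X))-1$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}
All that is left is to allow an atom at zero.
Relative to $H(X)$, such an atom costs entropy in the product but contributes entropy to the sum, and the weights in \eqref{eq:main-linear} are chosen so that the two effects cancel.

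\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $H=H(X)$ and $q=\P(X\ne0)$. The case $q=0$ is trivial, so assume $q>0$.
Let $\widetilde X,\widetilde X'$ be independent, each with the law of $X$ given $X\ne0$, and let $\widetilde H=H(\widetilde X)$.
By the chain rule, $H-q\widetilde H$ is the entropy of the indicator of $\{X=0\}$, so
\begin{equation}\label{eq:qH}
  H-1\le q\widetilde H\le H .
\end{equation}
Apply Theorem~\ref{thm:elekes} to three independent copies of $\widetilde X$, and add the inequality $H(\widetilde X+\widetilde X')\ge\widetilde H$ from (E1). This gives
\begin{equation}\label{eq:zero-free}
  3H(\widetilde X+\widetilde X')+2H(\widetilde X\widetilde X')\ge6\widetilde H-3\log(1+\widetilde H)-13 .
\end{equation}
Conditioning on which of $X,X'$ vanish, we have by (E1)
\[
  H(X+X')\ge2q(1-q)\widetilde H+q^2H(\widetilde X+\widetilde X'),
  \qquad
  H(XX')\ge q^2H(\widetilde X\widetilde X').
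\]
Hence, by \eqref{eq:zero-free},
\begin{align*}
  3H(X+X')+2H(XX')&\ge6q(1-q)\widetilde H+q^2\bigl(6\widetilde H-3\log(1+\widetilde H)-13\bigr)\\
  &\ge6q\widetilde H-3\log(1+q\widetilde H)-13,
\end{align*}
where we used $q^2\le q\le1$ and the concavity bound $q\log(1+\widetilde H)\le\log(1+q\widetilde H)$.
Now \eqref{eq:qH} yields \eqref{eq:main-linear}.
The left-hand side of \eqref{eq:main-linear} is at most $5\max\{H(X+X'),H(XX')\}$, and \eqref{eq:main-max} follows.
\end{proof}

\begin{remark}
Li \cite{Li} proves further results on the way to Theorem~\ref{thm:li}, and we do not recover all of them.
For zero-free $X$, write $H(X+X')=(1+u)H(X)$ and $H(XX')=mH(X)$, so that $0\le u\le1$.
Ignoring terms that vanish as $H(X)\to\infty$, Theorem~\ref{thm:elekes} gives $m\ge\frac32-u$.
This implies the bound $m\ge\frac54-\frac34u$ of \cite[Theorem 1.7]{Li}, but the bound $m\ge2-6u$ of \cite[Theorem 1.6]{Li} is stronger when $u<\frac1{10}$.
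Li also notes that $\delta=\frac19$ holds over every field of characteristic $0$, whereas Lemma~\ref{lem:neighbors} uses the ordering of $\R$.
\end{remark}

\section{Open problems}\label{sec:open}
The best $\delta$ in Conjecture~\ref{conj:goh} is now known to lie in $[\frac15,\frac13]$.
The gap cannot be narrowed by improving the coefficient $6$ in \eqref{eq:main-linear}.
To see this, take the example of \cite{LGK} with a general mass at zero, as in \cite[Section 8]{Li}: let $X$ be $0$ with probability $p<1$ and otherwise uniform on $\{1,\dots,n\}$.
Then $H(X)=(1-p)\log n+O(1)$, while
\[ H(X+X')\le(1-p^2)\log n+O(1),\qquad H(XX')\le2(1-p)^2\log n+O(1). \]
So the left-hand side of \eqref{eq:main-linear} is at most $(7-p)H(X)+O(1)$, and $p$ may be arbitrarily close to $1$.

Li \cite[Conjecture 1.10]{Li} conjectures an inequality that puts more weight on the sum,
\[ 2H(X+X')+H(XX')\ge(4-o(1))H(X). \]
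It is the entropic counterpart of the main result of \cite{SolymosiEnergy} and would give the sharp value $\delta=\frac13$.
We do not know how to prove it.

\end{document}
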